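# Representations of frame, lift and quasi-graphic matroids over arbitrary rings and pastures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funk, Pivotto and Slilaty proved that the representations of a 3-connected frame or lifted-graphic matroid over a field correspond to classes of additive or multiplicative gain functions. We extend the classification to quasi-graphic matroids over all associative rings and all pastures. This covers skew fields, multilinear representations, partial fields, orientations and valuations. Over rings, the frame/lift dichotomy is replaced by a family of gain groups, and the result extends to every matroid whose vertex stars in a connected graph are cocircuits. Over pastures, a new parameter appears for each class of pairs of disjoint unbalanced cycles. We use it to decide exactly when all orientations, or all valuations, of a frame matroid are canonical.

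## 1. Introduction

Zaslavsky [Z] attached a frame matroid $F(\Omega)$ and a lift matroid $L(\Omega)$ to each biased graph $\Omega$. Gain functions in the multiplicative and additive groups of a field give *canonical* representations of these matroids. The best previous results known to me are the following.

* Funk, Pivotto and Slilaty [FPS, Theorem 3] treat a 3-connected frame or lift matroid of rank at least three, given by a loopless biased graph. Its projective equivalence classes of representations over a **field** correspond bijectively to classes of multiplicative or additive gain functions. For properly unbalanced biased graphs they need only 2-connectivity of the graph.
* Geelen, Gerards and Whittle [GGW] and Bowler, Funk and Slilaty [BFS] show that quasi-graphic matroids representable over a field are frame or lifted-graphic.
* Flórez and Zaslavsky [FZ] characterize the existence of canonical representations over skew fields, and study planar representations of biased graphs on three vertices.
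* Slilaty [S] constructs orientations of frame and lift matroids from consistently directed cycles.
* Walsh [W, Conjectures 5.8 and 5.9] conjectures an extension of [FPS] to elementary lifts of frame matroids.

This paper proves four results.

* **Theorem A** classifies, over every ring, the representations of every matroid whose vertex stars in a connected graph are cocircuits. The rank may exceed the number of vertices.
* **Theorem B** makes this explicit for quasi-graphic matroids. Its special case over a field contains [FPS, Theorem 3]. Over matrix rings there are representations of neither frame nor lift type.
* **Theorem C** classifies the representations of quasi-graphic matroids over every pasture, and so gives a presentation of their foundations.
* **Theorem D** determines which orientations and valuations of a frame matroid are canonical.

Theorems B–D assume that the graph is 2-connected. Theorems B and C allow one balancing vertex, and Theorem D allows none. The proofs do not use [FPS].

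Three ingredients have precedents. Recovering the vertex rows from vertex cocircuits is an idea from [GGW]. The group law in Section 3 is the classical quasi-multiplication in a homotope of a ring. Formula (3) is modelled on the standard expansion of the determinant of a gain-graph incidence matrix.

## 2. Biased graphs

Throughout, $G=(V,E)$ is a finite connected graph with $n\ge2$ vertices. Loops and parallel edges are allowed, and a *link* is an edge that is not a loop. We call $G$ *2-connected* if every $G-v$ is connected. A single vertex counts as a path and as a tree.

A *biased graph* $\Omega$ is $G$ with a set of *balanced* cycles such that no theta subgraph contains exactly two of them. Balanced loops are matroid loops, and we assume there are none. A vertex is *balancing* if it lies on every unbalanced cycle. A *bracelet* is a pair of vertex-disjoint unbalanced cycles.

A *matroid on $\Omega$* is a matroid $M$ on $E$ for which some bracelets are declared *dependent*, so that a set is independent exactly when:

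* it contains no balanced cycle and no dependent bracelet; and
* each of its components has at most one cycle.

These are the quasi-graphic matroids with framework $G$ and the given balanced cycles [BFS]. In $F(\Omega)$ no bracelet is dependent, and in $L(\Omega)$ all are. Every circuit is a balanced cycle, a dependent bracelet, or a theta or handcuff without balanced cycles. In particular, no circuit has a vertex of degree one.

Call $\Omega$ *admissible* if $G$ is 2-connected and there is at most one balancing vertex. Then $\Omega$ is unbalanced, and every matroid on it has rank $n$. Apart from the balanced case, where $M$ is graphic, admissibility follows from the hypotheses of [FPS, Theorem 3].

**Lemma 1.** *If a matroid $M$ on an unbalanced $\Omega$ is 3-connected and has rank at least three, then $\Omega$ is admissible.*

*Proof.* A cut vertex gives a partition $(A,B)$ of $E$ with $r(A)+r(B)\le n+1$. Both sides have at least two edges, because a pendant edge is a coloop. This contradicts 3-connectivity.

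Suppose $u\neq v$ are balancing. Let $U$ be the vertex set of a component of $G-\{u,v\}$, and let $A$ be the set of edges meeting $U$. A cycle in $A$ through both $u$ and $v$ lies in a theta whose other cycles miss $u$ and $v$ respectively. Hence $A$ is balanced, and $r(A)+r(E-A)\le(|U|+1)+(n-|U|)$. We have $|A|\ge2$. Also $|E-A|\ge2$, since $r(A)<n$ and $M$ has no coloop. This again contradicts 3-connectivity. ∎

For any matroid on $E$, call a vertex $v$ *ordinary* if $E(G-v)$ spans a hyperplane $H_v$ containing no link at $v$. In a loopless graph, this says that the star of $v$ is a cocircuit. For a matroid on an admissible $\Omega$, every non-balancing vertex $v$ is ordinary, since $G-v$ is connected and unbalanced.

## 3. Rings

Let $R$ be a nonzero associative ring with identity. An *$R$-representation* of $M$ is a family $(a_e)_{e\in E}$ in a right $R$-module $W$ such that:

* **(R1)** every basis of $M$ indexes a basis of $W$;
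* **(R2)** in every circuit, some vector lies in the span of the others.

Two representations are *equivalent* if a module isomorphism carries each $a_e$ to a right unit multiple of $a'_e$. These are representations over the skew partial field $(R,R^\times)$ of [PvZ]. For $R=M_d(\mathbb F)$ they are the $d$-linear representations.

Replacing a basis vector $b$ by a vector $a$ gives a basis exactly when the $b$-coordinate of $a$ is a unit. So each circuit has a dependency with unit coefficients, and $e\in\operatorname{cl}(X)$ implies that $a_e$ is spanned by $X$. It also follows that each hyperplane $H$ has a functional $W\to R$ that vanishes on $H$ and takes unit values on $E-H$. This functional is unique up to a left unit.

### 3.1 Gain pairs

Fix $k\ge0$ and a row $t\in R^{1\times k}$. For columns $x,y\in R^k$ put
$$\chi(x)=1-tx,\qquad x*y=x+y\chi(x)=x+y-ytx .$$
Then $\chi(x*y)=\chi(y)\chi(x)$, so $*$ is associative with identity $0$. The set
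$$\Gamma_t=\{x\in R^k:\chi(x)\in R^\times\}$$
is a group, with inverse $\bar x=-x\chi(x)^{-1}$.

A *gain pair* $(t,\psi)$ assigns an element of $\Gamma_t$ to each directed link, with inverse values in opposite directions, and an element of $R^k$ to each loop. Write $\mathbf v$ for the standard basis vector of $R^V$ at $v$, and put
$$W_t=\Big\{(z;y)\in R^k\oplus R^V: tz=\sum_v y_v\Big\}.$$
The *canonical family* $A(t,\psi)$ assigns to an edge from $u$ to $v$ of gain $x$ the vector
$$a_{uv}(x)=(x;\ \mathbf u-\mathbf v\chi(x))\in W_t .$$
Reversing a link multiplies its vector by the unit $-\chi(x)^{-1}$.

*Equivalence* of gain pairs is generated by three operations:

* *switching* by $s:V\to\Gamma_t$, which replaces the gain $x$ from $u$ to $v$ by $\bar s_u*x*s_v$;
* *scaling*, $(t,\psi)\mapsto(ctQ^{-1},Q\psi c^{-1})$, where $c\in R^\times$ and $Q\in GL_k(R)$;
* multiplying the gain of a loop on the right by a unit.

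Equivalent pairs give equivalent families. For scaling, use the map $(z;y)\mapsto(Qz;cy)$. For switching, we have
$$\bar s_u*x*s_v=\big(x-s_u+s_v\chi(x)\big)\chi(s_u)^{-1}. \tag{1}$$
Hence the automorphism $(z;y)\mapsto\big(z-\sum_v s_vy_v;\ (\chi(s_v)y_v)_v\big)$ of $W_t$ sends $a_{uv}(x)$ to $a_{uv}(\bar s_u*x*s_v)\chi(s_u)$. The third operation just rescales a vector. As usual, switching can make the gains on any forest equal to $0$.

**Theorem A.** *Let $M$ be a matroid on $E$ of rank $n-1+k$ for which every vertex is ordinary. Every $R$-representation of $M$ is equivalent to some $A(t,\psi)$, and the gain pair $(t,\psi)$ is unique up to equivalence.*

*Proof.* Fix a spanning tree $T$. Removing leaves one at a time shows that $T$ is independent.

*Existence.* Extend $T$ to a basis $B$, and let $z:W\to R^k$ list the coordinates at $B-T$. Let $f_v$ be the functional of $H_v$. Working outward along $T$, multiply the $f_v$ by left units so that $f_u(a_e)+f_v(a_e)=0$ for each $e=uv\in T$. Then $\sum_v f_v$ vanishes on $T$, so it equals $tz$ for some row $t$.

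The map $(z;(f_v)_v):W\to W_t$ sends the vectors of $T$ to unit multiples of the vectors $(0;\mathbf u-\mathbf v)$, $uv\in T$. These form a basis of the kernel of the surjection $W_t\to R^k$. The map induces the identity on the quotients $R^k$, so it is an isomorphism.

Scale each link $e$ from $u$ to $v$ so that $f_u(a_e)=1$, and put $x=z(a_e)$. Then $f_v(a_e)=-\chi(x)$ is a unit, and the image of $a_e$ is $a_{uv}(x)$. A loop at $v$ is killed by every $f_w$ with $w\ne v$, so its image has the form $a_{vv}(x)$.

*Uniqueness.* Suppose $A(t,\psi)$ and $A(t',\psi')$ are equivalent representations of $M$. Switch both gain functions to $0$ on $T$, and let $\Phi a_e=a'_e\lambda_e$ be an equivalence.

The coordinate $y_v$ is the functional of $H_v$, so $y'_v\Phi=c_vy_v$ for units $c_v$. A tree edge $e=uv$ gives $c_u=\lambda_e=c_v$. Thus all $c_v$ equal one unit $c$.

Since $\Phi$ carries the span of $T$ onto the span of $T$, we have $z'\Phi=Qz$ with $Q\in GL_k(R)$. Summing the vertex coordinates gives $t'Q=ct$. Finally, $\psi'(e)\lambda_e=Q\psi(e)$ for every edge, and $\lambda_e=c$ for every link. So the pairs are equivalent. ∎

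### 3.2 Quasi-graphic matroids

Now let $k=1$, and let $\psi(C)$ denote the $*$-product of the gains around a cycle $C$. By (1),
$$\bar s*x*s=(1-st)\,x\,\chi(s)^{-1},$$
and $1-st$ has inverse $1+s\chi(s)^{-1}t$. So whether $\psi(C)$ is zero, or is a unit, does not depend on the base point or direction of $C$. It is also invariant under equivalence.

**Theorem B.** *Let $M$ be a matroid on an admissible $\Omega$. The map $(t,\psi)\mapsto A(t,\psi)$ induces a bijection onto the equivalence classes of $R$-representations of $M$ from the classes of gain pairs, with $t\in R$, satisfying:*

* *(a) $\psi(C)=0$ for balanced $C$, and $\psi(C)\in R^\times$ for unbalanced $C$;*
* *(b) $t\in R^\times$ if some bracelet is independent, and $t=0$ if some bracelet is dependent;*
* *(c) $t=0$ if there is a balancing vertex.*

*Proof.* We first show that $A(t,\psi)$ represents $M$ if and only if (a) and (b) hold.

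Put $p_v=(1;\mathbf vt)$, and let $S$ be a tree with all gains $0$. Its vectors form a basis of the module of all $(0;y)$ with $y$ supported on $V(S)$ and of sum zero. Modulo this module, an edge of gain $x$ with both ends in $S$ has vector $p_vx$, for any $v\in V(S)$. Here $x$ is also the gain of the edge's fundamental cycle. If $S$ is spanning, its vectors together with $p_v$ form a basis of $W_t$.

Suppose $A(t,\psi)$ represents $M$. Taking a spanning tree that contains all but one edge of $C$ gives (a). Given a bracelet, take a spanning forest with two trees $S_1,S_2$, each containing all but one edge of one of the cycles, and switch its gains to $0$. Modulo the forest, $W_t$ is $R^2$ with coordinates $(z,\sum_{v\in S_2}y_v)$. The two missing edges become $(1,0)x_1$ and $(1,t)x_2$, with $x_1,x_2$ units. This gives (b).

Conversely, assume (a) and (b). A basis of $M$ consists of a spanning forest and, for each tree $S$ of the forest, one edge closing an unbalanced cycle. If there is one tree, (R1) follows from the description above. Otherwise $t$ is a unit and $W_t\cong R^V$, and each component gives a basis of its summand $R^{V(S)}$.

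For (R2), a circuit has one of three forms:

* a tree and one edge closing a balanced cycle;
* a tree and two edges closing unbalanced cycles;
* a dependent bracelet, in which case $t=0$ and $p_v$ does not depend on $v$.

Modulo a maximal forest of the circuit, the remaining vectors are $0$ in the first case, and two unit multiples of $p_v$ in the others. So (R2) holds.

If there is no balancing vertex, Theorem A finishes the proof. If $u$ is balancing, repeat the proof of Theorem A with $u$ a leaf of $T$. For existence, normalize the $f_v$, $v\ne u$, along $T-u$, and define $f_u=-\sum_{v\ne u}f_v$. Since $T-u$ spans $E(G-u)$, this functional vanishes on $E(G-u)$. It takes unit values on the links at $u$. The construction therefore works and gives $t=0$.

For uniqueness with $t=t'=0$, we obtain $y'_v\Phi=cy_v$ for all $v\ne u$. Summing gives the same equation at $u$, and the rest is unchanged. ∎

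### 3.3 Consequences

By (b), a matroid on an admissible $\Omega$ that is representable over any ring equals $F(\Omega)$ or $L(\Omega)$.

**Skew fields.** Scaling gives $t\in\{0,1\}$. For $t=0$, the gain group is $R^+$ and we obtain canonical lift matrices. For $t=1$, the map $\chi$ identifies the gain group with the opposite group of $R^\times$. The coordinate $z$ is then redundant, and we obtain canonical frame matrices. Scalings that fix $t=1$ are conjugations, hence switchings. Thus [FPS, Theorem 3] holds over every skew field, with two-sided scaling of additive gains.

**Multilinear representations.** Over $M_d(\mathbb F)$, scaling gives $t=\operatorname{diag}(I_j,0)$, and $j$ is an invariant. Intermediate values of $j$ occur. Over $M_2(\mathbb F_3)$ take
$$t=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad x_m=\begin{pmatrix}0&m\\m&m^2\end{pmatrix}\quad(m\in\mathbb F_3).$$
Then $x_m*x_{m'}=x_{m+m'}$, and $x_m$ is invertible for $m\ne0$. Triple each edge of a triangle and give the three copies gains $x_0,x_1,x_2$. The resulting representation has neither frame nor lift type. It is not a direct sum of linear representations either. Those all have $t=0$, since $\mathbb F_3^\times$ cannot supply three distinct gains.

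**Higher rank.** Over a field, Theorem A leaves two types. The type $t=(1,0,\dots,0)$ has gain group $\mathbb F^{k-1}\rtimes\mathbb F^\times$ and gives frame matrices with $k-1$ extra rows. The type $t=0$ has gain group $\mathbb F^k$, and cannot occur if some independent set has cyclomatic number greater than $k$.

For $k=2$ this is a correspondence of the kind proposed in [W], under our hypothesis on vertex stars, but with the additional type $t=0$. That type cannot be omitted. Quadruple each edge of a triangle and use all gains in $\mathbb F_2^2$, over a field of characteristic two. This represents $PG(3,2)$ minus a line, which is 3-connected and has every vertex ordinary. Deleting one gain row leaves a lift matroid without bracelets, hence a frame matroid. So the matroid is an elementary lift of a frame matroid of $G$, yet by uniqueness this representation does not come from affine gains on $G$.

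## 4. Pastures

A *pasture* [BL] is a multiplicative abelian group $P^\times$ with a zero adjoined, together with a set $N$ of unordered triples, written $a+b+c$ and called *null*. The set $N$ is closed under multiplication by elements of $P$. We require that $a+0+0\in N$ exactly when $a=0$, and that there is a unique element $-1$ with $1+(-1)+0\in N$. Fields and partial fields are pastures, as are:

* $\mathbb S=\{0,\pm1\}$, where a nonzero triple is null if it contains both signs;
* $\mathbb T=\mathbb R_{\ge0}$, where a triple is null if its maximum occurs at least twice.

A *$P$-representation* of a rank-$r$ matroid is an alternating function $\Delta:E^r\to P$, nonzero exactly on ordered bases, such that
$$\Pi(a,b,c,e):=[ab][ce]-[ac][be]+[ae][bc]\in N. \tag{2}$$
Here $[ab]=\Delta(a,b,I)$, for any fixed $I\in E^{r-2}$. *Rescaling* multiplies $\Delta(e_1,\dots,e_r)$ by $\lambda\prod_i\lambda_{e_i}$, for fixed units $\lambda,\lambda_e$. Representations over $\mathbb S$ and $\mathbb T$ are orientations and valuations, respectively [BB].

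Let $M$ be a matroid on an admissible $\Omega$. The *bracelet classes* are the classes of the equivalence relation generated by sharing a cycle. Consider triples $(\varphi,\delta,t)$ in which:

* $\varphi$ is a $P^\times$-valued gain function on the links;
* $\delta$ maps directed non-loop cycles to $P$, and vanishes exactly on the balanced ones;
* $t$ maps bracelets to $P$, is constant on each class, and vanishes exactly on the dependent ones.

Call $\varphi$ *trivial* if it can be switched to $1$ everywhere.

A *split* is an ordered pair $(S_1,S_2)$ of vertex-disjoint trees. Every split extends to one that covers $V$. An edge joining $S_1$ to $S_2$ is *crossing*. Choose a root in each tree, and let $g_a$ be the gain of the path from the first root to the second in $S_1\cup S_2\cup a$. For distinct crossing edges $a,b$, let $C_{ab}$ be the cycle they form with the trees, directed along $a$ from $S_1$ to $S_2$. Thus $\varphi(C_{ab})=g_a/g_b$. Put
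$$d_{ab}=g_b\,\delta(C_{ab}).$$

The triple is a *gain structure* if the following hold, where $C$ ranges over directed non-loop cycles.

* **(G1)** $\delta(C^{-1})=-\varphi(C)^{-1}\delta(C)$, and $\varphi(C)=1$ if $C$ is balanced.
* **(G2)** $d_{ab}+d_{bc}+d_{ca}\in N$ for any three crossing edges of a split.
* **(G3)** $d_{ab}d_{ce}-d_{ac}d_{be}+d_{ae}d_{bc}\in N$ for any four crossing edges of a split.
* **(G4)** $1-\varphi(C)-t(L_1,L_2)\delta(C)\in N$ whenever $\{L_1,L_2\}$ is a bracelet and $C$ either is one of its cycles or meets each of them in a path.
* **(G5)** $\varphi$ is trivial if there is a balancing vertex.

By (G1), $d_{ba}=-d_{ab}$. Switching or changing roots multiplies all $g_a$ by a common unit, so does not affect the axioms. Gain structures are *equivalent* if they differ by switching $\varphi$ and by a scaling $(\delta,t)\mapsto(\lambda\delta,\lambda^{-1}t)$.

Identify $E^n$ with the set of maps $V\to E$. A *pointer map* is an injection $\sigma:V\to E$ with $\sigma(v)$ incident to $v$. Direct each $\sigma(v)$ away from $v$. Every component then has exactly one cycle, which is directed. Let $Z(\sigma)$ be the set of these cycles. Every basis is the image of a pointer map, and every nonempty family of disjoint directed cycles is some $Z(\sigma)$.

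Given a gain structure, choose units $\eta(v,e)$ for all incident pairs so that a link from $u$ to $v$ has gain $-\eta(v,e)/\eta(u,e)$. Put $\delta=1$ on loops, and define
$$\Delta(\sigma)=D(Z(\sigma))\prod_v\eta(v,\sigma(v)),\qquad D(Z)=t_Z^{\,|Z|-1}\prod_{C\in Z}\delta(C). \tag{3}$$
Here $t_Z$ is the common value of $t$ on pairs from $Z$. That factor is omitted if $|Z|=1$, and $D(Z)=0$ if $Z$ contains a balanced cycle.

**Theorem C.** *Let $M$ be a matroid on an admissible $\Omega$. For every pasture $P$, formula (3) induces a bijection, natural in $P$, from equivalence classes of gain structures to rescaling classes of $P$-representations of $M$.*

The *foundation* of $M$ is the pasture that represents the functor of rescaling classes [BL]. Each class of gain structures has a unique member with $\varphi=1$ on a fixed spanning tree and with one chosen nonzero value of $\delta$ or $t$, if there is one, equal to $1$. Theorem C therefore gives the following.

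**Corollary 2.** *The foundation of $M$ is generated by symbols for the nonzero values of $\varphi,\delta,t$, subject to these normalizations and (G1)–(G5).*

## 5. Proof of Theorem C

### 5.1 Gain structures give representations

Two pointer maps with the same image differ by reversing cycles. Reversing a cycle $C$ of length $m\ge2$ is a permutation of sign $(-1)^{m-1}$. It multiplies the product of the $\eta$'s by $(-1)^m\varphi(C)$, and multiplies $\delta(C)$ by $-\varphi(C)^{-1}$. Hence (3) extends to an alternating function supported exactly on the ordered bases.

Changing $\eta$ or switching $\varphi$ rescales $\Delta$. Scaling by $\lambda$, while multiplying $\eta$ by $\lambda$ on loops, multiplies $\Delta$ by $\lambda$. So the rescaling class depends only on the equivalence class.

To verify (2), we may assume that $I$ is independent and that $a,b,c,e$ are distinct and outside $I$. The graph $(V,I)$ has exactly two tree components $S_1,S_2$. Fix pointers on its other components, and let $Z_0$ be their set of cycles. Switch and rescale so that
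$$\varphi=1\text{ on }S_1\cup S_2,\qquad \eta=1\text{ at the }S_1\text{-end of each crossing edge}. \tag{4}$$
Then $\eta=-g_a$ at the other end of a crossing edge $a$.

Choose $x\in S_1$ and $y\in S_2$. Point the trees toward $x$ and $y$, and put $\sigma(x)=a$ and $\sigma(y)=b$, for arbitrary edges $a,b$. The quotient
$$\Delta(\sigma)\Big/\prod_{v\ne x,y}\eta(v,\sigma(v))$$
does not depend on $x,y$. Indeed, moving either vertex along a tree edge negates both numerator and denominator. The quotient is a fixed unit multiple of $\Delta(a,b,I)$, so we may use it as $[ab]$.

An edge missing $S_1\cup S_2$ has all brackets zero. Every other non-crossing edge meets exactly one $S_i$, and we say it has *type $i$*.

If $Z_0=\emptyset$, put $\kappa=\mu=1$. Otherwise put $\kappa=D(Z_0)$, and let $\mu$ be the common value of $t$ on the bracelets that contain a cycle of $Z_0$. Take $\mu=0$ if there are no such bracelets.

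For an edge $\ell$ of type $i$, choose an end $x\in S_i$. If $\ell$ leaves $S_i$, put $\alpha_\ell=\eta(x,\ell)$. Otherwise $\ell$ closes a cycle $L_\ell$, directed along $\ell$ from $x$, and we put $\alpha_\ell=\eta(x,\ell)\mu\delta(L_\ell)$. If $\alpha_\ell=0$, all brackets involving $\ell$ vanish, so we discard such edges.

For crossing $a,b$, for $\ell$ of type 1 and for $m$ of type 2, formula (3) gives
$$[ab]=-\kappa\mu d_{ab},\quad [a\ell]=\kappa g_a\alpha_\ell,\quad [am]=\kappa\alpha_m,\quad [\ell m]=\kappa\nu\alpha_\ell\alpha_m. \tag{5}$$
Here $\nu=t(L_\ell,L_m)$ if $Z_0=\emptyset$, and $\nu=1$ otherwise.

Two edges of the same type have bracket zero. Their brackets with all other edges are proportional, because $t$ is constant on classes. So (2) holds whenever two of the four edges have the same type. Up to interchanging $S_1$ and $S_2$, the remaining cases are
$$
\begin{aligned}
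\Pi(a,b,c,e)&=\kappa^2\mu^2\,(d_{ab}d_{ce}-d_{ac}d_{be}+d_{ae}d_{bc}),\\
\Pi(a,b,c,m)&=-\kappa^2\mu\alpha_m\,(d_{ab}+d_{bc}+d_{ca}),\\
\Pi(a,b,\ell,m)&=\kappa^2\alpha_\ell\alpha_mg_b\,\big(1-\varphi(C_{ab})-\mu\nu\,\delta(C_{ab})\big).
\end{aligned}\tag{6}
$$
The first two are null by (G3) and (G2). The third is null by (G1) if $C_{ab}$ is balanced.

Suppose $C_{ab}$ is unbalanced. If $Z_0\ne\emptyset$, then $C_{ab}$ lies in a bracelet of value $\mu=\mu\nu$. If $Z_0=\emptyset$, then $C_{ab}$ either meets both $L_\ell$ and $L_m$ in paths, or misses one of them and so lies in a bracelet of value $\nu=\mu\nu$. In every case (G4) applies. This proves (2).

### 5.2 Three standard facts

Let $\Delta$ be a $P$-representation of a matroid of rank $r$. The following facts are standard [BB]; we include the arguments.

**(F1)** *If $J,J'$ are ordered bases of the same flat, there is a unit $\lambda$ with $\Delta(J,Y)=\lambda\Delta(J',Y)$ for all $Y$.*

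The two sides vanish together. By basis exchange, it suffices to treat $J,J'$ differing in one entry, and to compare two tuples $Y$ differing in one entry. This is (2) with one term zero.

**(F2)** *Each circuit $K$ has a function $\gamma:K\to P^\times$ such that*
$$\Delta(e',Y)/\Delta(e,Y)=-\gamma(e)/\gamma(e')$$
*whenever $e,e'\in K$ are distinct, $Y\supseteq K-\{e,e'\}$, and $Y+e$ is a basis.*

Take a spanning set $x_0,\dots,x_r$ containing $K$, and put $\gamma(x_i)=(-1)^i\Delta(x_0,\dots,\widehat{x_i},\dots,x_r)$. The formula holds within this set, and hence in general by (F1).

**(F3)** *If $J$ is a basis of a hyperplane $H$ and $|K-H|\in\{2,3\}$, then $\sum_{e\in K-H}\gamma(e)\Delta(e,J)\in N$.*

By (F1) we may choose $J$. For two elements, take $J\supseteq K\cap H$ and use (F2). If $K-H=\{a,b,c\}$, extend $K-c$ to a basis $I+a+b$ with $I\subseteq H$, and take $J=(h,I)$ for a suitable $h\in H$. The assertion is then $\Pi(a,b,c,h)\in N$.

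### 5.3 Every representation arises

Let $\Delta$ be a $P$-representation of $M$.

**Step 1: the gain function.** For an ordinary vertex $v$, choose a basis $J_v$ of $H_v$, and put $\eta(v,e)=\Delta(e,J_v)$ for the links $e$ at $v$. Define the gain of a link from $u$ to $v$ to be $-\eta(v,e)/\eta(u,e)$. If a circuit $K$ has two or three edges at $v$, all of them links, then (F3) gives
$$\sum_{e\in K\text{ at }v}\gamma(e)\eta(v,e)\in N. \tag{7}$$
In particular, if $e=uv$ and $e'$ are the only edges of $K$ at $v$, and both are links, then
$$\gamma(e')\eta(v,e')=\varphi(e)\,\gamma(e)\eta(u,e), \tag{8}$$
where $e$ is directed from $u$ to $v$. So balanced cycles on ordinary vertices have gain $1$.

Suppose $u$ is balancing. Multiply the functions $\eta(v,\cdot)$ by units so that $\varphi=1$ on $G-u$. Define $\eta(u,e)=-\eta(v,e)$ for each link $e=uv$. Now $\varphi=1$ everywhere.

A circuit whose edges at $u$ are two or three links is a balanced cycle, or a theta with branch vertex $u$. So it consists of two or three internally disjoint paths from $u$ to an ordinary vertex $p$. By (8), the terms of (7) at $u$ are the negatives of those at $p$. Hence (7) holds at $u$ as well.

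We now have (G5) and the second part of (G1). For the moment, put $\eta=1$ on loops.

**Step 2: the quotient $\Delta(\sigma)/\prod_v\eta(v,\sigma(v))$ depends only on $Z(\sigma)$.** Whether it vanishes depends only on $Z(\sigma)$, so assume it is nonzero.

Let $Z(\sigma)=Z(\sigma')$. Change $\sigma$ into $\sigma'$ one vertex at a time, in increasing order of distance to the cycles under $\sigma'$. At each stage every vertex still leads to one of those cycles, so we still have a pointer map with the same cycles.

We may therefore assume the maps differ only at a vertex $v$ off the cycles, with $\sigma(v)=e$ and $\sigma'(v)=e'$. The unique circuit in $\sigma(V)+e'$ contains $e$ and $e'$. It contains no other edge at $v$, since the vertices whose pointers lead to $v$ form a pendant tree. By (F2) and (7),
$$\Delta(\sigma')/\Delta(\sigma)=\eta(v,e')/\eta(v,e),$$
as required.

Call the quotient $D(Z)$, and put $\delta(C)=D(\{C\})$. Adjust $\eta$ on loops so that $\delta=1$ there. The reversal calculation in Section 5.1, read backward, gives the first part of (G1).

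**Step 3: $D$ factors as in (3).** For a bracelet with directed cycles $C,K$, put
$$\rho(C;K)=D(\{C,K\})/D(\{K\}).$$

Suppose $D(Z)\ne0$, and $C$ is an unbalanced cycle disjoint from the cycles of $Z$. Let $Q$ be a path from $v\in C$ to some $K\in Z$ that meets these cycles only at its ends. We claim that
$$D(Z+C)=\rho(C;K)\,D(Z). \tag{9}$$
Both sides vanish if $\{C,K\}$ is dependent. Otherwise, take a pointer map with cycles $Z$ that follows $Q$ from $v$ and follows $C$ at the other vertices of $C$. Replace its pointer $h\in Q$ at $v$ by the edge $e$ of $C$ leaving $v$. The new cycle set is $Z+C$, and the circuit involved in this exchange is $C\cup Q\cup K$. By (F2),
$$\frac{D(Z+C)}{D(Z)}=-\frac{\gamma(h)\eta(v,h)}{\gamma(e)\eta(v,e)}.$$
The right side is unchanged if $Z$ is replaced by $\{K\}$. This proves (9).

Next we show that $\rho(C;K)=\rho(C;K')$ whenever both are defined.

Suppose first that $K,K'$ lie in the same component $U$ of $G-V(C)$. Pointer maps of $U$ with single cycles $K$ and $K'$ give two bases of $E(U)$. Choose an edge $h$ from some $v\in C$ to $U$. Complete both bases by the same pointers, following $C$ on $C$ and leading to $C$ from the remaining vertices. Then replace the pointer at $v$ by $h$. By (F1), the ratio of the two values of $\Delta$ is the same for both bases. This is the required equality.

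Now suppose $K,K'$ lie in different components. Join $C$ to them by paths $Q,Q'$ through their respective components. If $\{K,K'\}$ is independent, apply (9) twice with $Z=\{K,K'\}$.

If $\{K,K'\}$ is dependent, then so is $\{C,K\}$. Otherwise, for $e\in K'$, the set $C\cup Q'\cup(K'-e)\cup K$ would be independent. Adding $e$ would create two different circuits, namely $K\cup K'$ and one inside $C\cup Q'\cup K'$, which is impossible. Likewise $\{C,K'\}$ is dependent. So both values of $\rho$ are zero.

We may thus write $\rho(C)$. Define
$$t(C,K)=\frac{D(\{C,K\})}{\delta(C)\delta(K)}=\frac{\rho(C)}{\delta(C)}=\frac{\rho(K)}{\delta(K)}.$$
The last two expressions show that $t$ is independent of directions and constant on bracelet classes. It vanishes exactly on the dependent bracelets. Induction using (9) now gives (3). In particular, (5) and (6) are valid for $\Delta$.

**Step 4: the remaining axioms.** It suffices to check (G2) and (G3) for splits covering $V$. Take $I=S_1\cup S_2$ and normalize as in (4). The first line of (6) gives (G3).

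For (G2), three crossing edges $a,b,c$ determine a theta, with a branch vertex $p$ in $S_1$. If all its cycles are balanced, there is nothing to prove. Otherwise $I+a+b+c$ is spanning, and its unique circuit is the theta or a balanced cycle of the theta. Extend $\gamma$ by zero off this circuit. By the construction in (F2) and by (5),
$$\gamma(a):\gamma(b):\gamma(c)=d_{bc}:d_{ca}:d_{ab}.$$
By (4) and (8), the terms of (7) at $p$ are $\gamma(a),\gamma(b),\gamma(c)$. This proves (G2).

For (G4), first suppose $C$ meets each of $L_1,L_2$ in a path. Choose edges $\ell\in L_1-C$ and $m\in L_2-C$. Choose edges $a,b$, one on each arc of $C$ between $L_1$ and $L_2$. Deleting these four edges from $L_1\cup C\cup L_2$ leaves a split. Extend it to cover $V$, and apply the last line of (6).

Finally, suppose $C=L_1$. By 2-connectivity there are two paths from distinct vertices of $C$ to $L_2$. We may take them internally disjoint from both cycles, and disjoint from each other except possibly at their ends in $L_2$. Let $\ell,m$ be their first edges, and choose $a,b\in C$ separating their initial vertices on $C$. Delete $a,b,\ell,m$ from the union of the cycles and paths, and attach the remaining vertices by pendant edges. The resulting set $I$ has $Z_0=\{L_2\}$, and $\alpha_\ell,\alpha_m$ are units. The last line of (6) again gives (G4).

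### 5.4 Uniqueness

Suppose two gain structures give the same rescaling class. If there is a balancing vertex, first switch both gain functions to $1$. Absorb the edge scalars into $\eta'$, so that $\Delta'$ is a constant multiple of $\Delta$.

Let $v$ be a non-balancing vertex. Fix a pointer map of $G-v$ whose only cycle is unbalanced, and let $\sigma(v)$ range over the links at $v$. Formula (3) gives $\eta'(v,e)=c_v\eta(v,e)$ on these links, for some unit $c_v$. If $u$ is balancing, then $\varphi=\varphi'=1$ forces $c_v$ to be constant on $G-u$, and the same equation follows at $u$.

After switching, therefore, $\eta'=\eta$ on links and $\Delta'=\lambda\Delta$ for some unit $\lambda$. Pointer maps with one cycle give $\delta'=\lambda\delta$ on non-loop cycles and $\eta'=\lambda\eta$ on loops. Pointer maps with two cycles then give $t'=\lambda^{-1}t$. So the structures are equivalent. Naturality in $P$ is clear from (3). ∎

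## 6. Orientations and valuations

Let $\Omega^\bullet$ be $\Omega$ with an unbalanced loop added at every vertex. As in [FZ], call a representation of $F(\Omega)$ *canonical* if it extends to $F(\Omega^\bullet)$. Let $\beta$ be the number of bracelet classes of $\Omega$. We regard the empty function as constant.

**Theorem D.** *Let $\Omega$ be 2-connected with no balancing vertex.*

1. *An orientation or valuation of $F(\Omega)$ is canonical if and only if its function $t$ is constant. This always holds when $\varphi$ is nontrivial.*
2. *Every valuation of $F(\Omega)$ is canonical if and only if $\beta\le1$.*
3. *Every orientation of $F(\Omega)$ is canonical if and only if $\beta\le1$ or $L(\Omega)$ is not orientable.*
4. *If $L(\Omega)$ is orientable, so is every matroid on $\Omega$. If a matroid on $\Omega$ other than $F(\Omega)$ is orientable, so is $L(\Omega)$.*

Fix a gain structure. Call a non-loop cycle $C$ *$\tau$-good* if $1-\varphi(C)-\tau\delta(C)\in N$. By (G1), this does not depend on the direction of $C$.

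**Lemma 3.** *Over any pasture, if a bracelet has value $\tau$, then some spanning tree has all its non-loop fundamental cycles $\tau$-good. In particular, a dependent bracelet forces $\varphi$ to be trivial.*

*Proof.* Take a spanning tree containing all but one edge of each cycle $L_i$ of the bracelet. Any other fundamental cycle meets each $L_i$ in a path or not at all. If it misses $L_i$, it is balanced or forms a bracelet with $L_i$ of value $\tau$. In every case (G1) or (G4) applies. ∎

**Lemma 4.** *Let $P=\mathbb S$ or $\mathbb T$, and let $\tau\ne0$. All cycles of a theta are $\tau$-good if either*

* *(i) one of them is $\tau$-good and has gain different from $1$; or*
* *(ii) two of them are $\tau$-good.*

*Proof.* Scale so that $\tau=1$, and view the theta as a split with crossing edges $a,b,c$. Then $C_{ab}$ is good exactly when $g_b-g_a-d_{ab}\in N$. Applying (G2) to $(S_1,S_2)$ and to $(S_2,S_1)$ gives
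$$d_{ab}+d_{bc}+d_{ca}\in N,\qquad g_cd_{ab}+g_ad_{bc}+g_bd_{ca}\in N. \tag{10}$$
Once (i) is proved, (ii) needs checking only when $g_a=g_b=g_c$.

Over $\mathbb S$, every cycle of gain $1$ is good, which settles that case. For (i), suppose $C_{ab}$ is good and, by symmetry, $g_c=g_b=-g_a$. Then $C_{bc}$ has gain $1$. The relations (10) force $d_{ac}=d_{ab}$, so $C_{ac}$ is good too.

Over $\mathbb T$, if the three values $g$ are equal, goodness means $d\le g$, and the first relation gives (ii). For (i), suppose $g_a<g_b=d_{ab}$. If $d_{bc}=g_b$, the second relation says that $C_{ca}$ is good. Otherwise the first gives $d_{ca}=\max(g_b,d_{bc})$. Then $g_bd_{ca}>g_ad_{bc}$, so the second gives $g_c=d_{ca}>g_a$. Again $C_{ca}$ is good. Interchanging $S_1$ and $S_2$ reverses the inequality between $g_a$ and $g_b$, and so shows that $C_{bc}$ is good. ∎

By (ii), goodness of the fundamental cycles of a spanning tree implies goodness of all cycles. Indeed, a cycle with at least two non-tree edges is divided by a tree path into two cycles with fewer non-tree edges.

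*Proof of Theorem D.* (1) The biased graph $\Omega^\bullet$ has one bracelet class, because each cycle of a bracelet can be replaced by a loop at one of its vertices. Restricting (3) and using uniqueness in Theorem C shows that a canonical representation has constant $t$.

For the converse, it suffices to find a unit $\tau$, equal to every value of $t$, for which all non-loop cycles are good. Then $(\varphi,\delta,\tau)$ is a gain structure for $F(\Omega^\bullet)$.

Suppose $\varphi$ is nontrivial. Choose $C_0$ with $\varphi(C_0)\ne1$; it is unbalanced by (G1). Exactly one $\tau$ makes $C_0$ good, and it is a unit. Ignoring loops, build $G$ from $C_0$ by adding ears, and suppose all cycles constructed so far are good.

By 2-connectivity, the next ear lies in a theta of the enlarged graph that contains $C_0$. Lemma 4(i) gives a good cycle $C$ through the ear. For an edge $e$ of the ear, extend $C-e$ to a spanning tree of the enlarged graph. Every other fundamental cycle avoids the ear, so all cycles of the enlarged graph are good. By induction, all cycles of $G$ are good.

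For any bracelet, the tree in Lemma 3 has a fundamental cycle of gain different from $1$. That cycle is good for only one parameter, so the bracelet has value $\tau$.

Now suppose $\varphi$ is trivial and $t$ is constant. If there is a bracelet, its value serves as $\tau$, by Lemmas 3 and 4. Otherwise take $\tau=1$ over $\mathbb S$, and a sufficiently small $\tau>0$ over $\mathbb T$.

(2)–(4) If there is no bracelet, these follow from (1) and the fact that there is only one matroid on $\Omega$. So assume there is a bracelet.

When $\varphi=1$, the only axiom involving $t$ reads $1-1-t\delta(C)\in N$. It always holds over $\mathbb S$, and it holds over $\mathbb T$ when the values of $t$ are small. By Lemma 3, every representation of $L(\Omega)$ has a gain structure $(1,\delta,0)$.

The matroid $L(\Omega)$ always has a valuation, namely the one equal to $1$ on all bases. If $\beta\ge2$, replacing $t=0$ by a small, positive, nonconstant function on the classes gives a noncanonical valuation of $F(\Omega)$. With (1), this proves (2).

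Similarly, from an orientation of $L(\Omega)$ we may replace $t=0$ by any $\mathbb S$-valued function on the classes. This gives a noncanonical orientation of $F(\Omega)$ when $\beta\ge2$. It also orients every matroid $M$ on $\Omega$. Indeed, the dependent bracelets of $M$ form a union of classes, by Theorem C applied to any valuation of $M$.

Conversely, $\varphi$ is trivial for a noncanonical orientation of $F(\Omega)$, by (1). It is also trivial for any orientation of a matroid with a dependent bracelet, by Lemma 3. In either case, setting $t=0$ orients $L(\Omega)$. This proves (3) and (4). ∎

**Example.** Take a toroidal grid, at least $3\times3$, with the contractible cycles balanced. Disjoint noncontractible cycles are parallel, so horizontal and vertical bracelets lie in different classes. The real additive gains that send the homology class $(p,q)$ to $p+q\sqrt2$ represent $L(\Omega)$, which is therefore orientable. Hence $F(\Omega)$ has both noncanonical orientations and noncanonical valuations, although by Theorem B all its representations over rings are canonical.
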